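# Unvisited Sites in $k$-Particle Annihilation: Decay Laws and Exact Amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability $P(t)$ that a given site of $\mathbb Z^d$ has not been visited by time $t$, when random walkers react through $kA\to0$. For every finite reaction rate and every Poisson initial density, we prove that $-\ln P(t)$ is asymptotic to the integrated Smoluchowski flux when $d\ge2$. For $k\ge3$ this gives a stretched exponential with an exact amplitude. For $d=1$ we prove that $-\ln P(t)$ is of order $(\ln t)^{3/2}$ if $k=3$, and of order $t^{1/2-1/(k-1)}$ if $k\ge4$. These decay laws were predicted by Cardy, without their amplitudes. The proof uses exponential bounds on density fluctuations which hold on all time scales jointly.

---

Cardy [1] used field-theoretic methods to study the probability $P(t)$ that a site escapes all visits by walkers undergoing $kA\to0$. He predicted power laws for $k=2$ and several faster decay laws for $k\ge3$. Later work has concentrated on pair reactions. Their exponent was found exactly for instantaneous reactions in $d=1$ [2], and has been treated by Smoluchowski theory [3] and one-loop renormalisation [4]. Tribe and Zaboronski [5] proved a power law for a mobile test particle among coalescing walkers in $d\ge3$.

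For $k\ge3$, to our knowledge, the predictions of [1], reviewed in [6], have been neither proved nor supplied with amplitudes. The available results concern the mean density. They include Lee's renormalisation group calculation [7], and Stephenson's theorem [8] for a related model in high dimensions, which extends the modified rate equation method of van den Berg and Kesten [9].

In this paper we prove the laws for $k\ge3$ in every integer dimension, and determine their amplitudes for $d\ge2$. Particles start from a Poisson field of density $n_0>0$ and jump to each neighbouring site at rate 1. Each set of $k$ particles on one site annihilates at rate $k!\lambda$, with $0<\lambda<\infty$, which is the normalisation of [1]. Let $p_t$ be the transition probability of one walker, put $\alpha=1/(k-1)$, and define
$$
g(t)=\int_0^tp_r(0)\,dr,\qquad G(t)=\int_0^t\sum_xp_r(x)^k\,dr,\qquad \lambda(t)=\frac{\lambda}{1+k!\lambda G(t)},
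$$
$$
n(t)=\big[k(k-1)\lambda(t)\,t\big]^{-\alpha},\qquad N(t)=n(t)\,t^{d/2},\qquad S(t)=\int_1^t\frac{n(s)}{g(s)}\,ds. \tag{1}
$$
We assume $k\ge2$ and $(k,d)\ne(2,1)$. Then $\lambda(t)$ is slowly varying and $N(t)$ increases to infinity. Our result is that, as $t\to\infty$,
$$
-\ln P(t)\sim S(t)\quad(d\ge2),\qquad\quad cS(t)\le-\ln P(t)\le CS(t)\quad(d=1). \tag{2}
$$
Here and below $c$ and $C$ are positive constants which may change from line to line.

The form of (2) is easy to guess. The rate equation with the effective coupling $\lambda(s)$ gives the density $n(s)$, and the flux into an absorbing site is $n(s)/g(s)$. Independent arrivals would give $P=e^{-S}$. The difficulty is that $P$ is small, so it might be dominated by histories with an atypical density. We shall show that changing the density near the origin on the time scale $s$ has probability at most $e^{-cN(s)}$. For $d\ge2$ this is negligible, because the integrated flux on that scale is $o(N(s))$. For $d=1$ the two costs are comparable.

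To make this precise, give each particle an independent walk for all time, and each $k$-set an independent Poisson clock of rate $k!\lambda$. A set *collides* if its clock rings while its members share a site. It reacts if they are all still alive. This defines the process, since over a short time the sites linked by jumps form finite clusters, by comparison with a subcritical branching process. Let $\eta_t(x)$ count the living particles, and write $\langle f,\eta\rangle=\sum_xf(x)\eta(x)$.

We use standard random walk estimates [10], together with the following three bounds. Let $\xi$ be the number of cubes, in a grid of side $\sqrt s$, visited by a walk up to time $r$. If $r/s$ stays in a compact subset of $(0,\infty)$, then for every $A$ and large $s$
$$
E_y[e^{A\xi};X_r=x]\le Cs^{-d/2}e^{-A|x-y|/\sqrt s}. \tag{3}
$$
Indeed, $\xi$ has all exponential moments uniformly in $s$, and one splits the path at $r/2$, applying the heat kernel bound to either half. Counting the time spent at the origin after the first visit gives
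$$
\Pr{}_x(\text{visit to }0\text{ in }[a,b])\le g(\tau)^{-1}\int_a^{b+\tau}p_r(x)\,dr. \tag{4}
$$
Similarly, let $T$ be the first collision of a given $k$-set after time $a$. It brings on average $1+k!\lambda G(\tau)$ collisions in $[T,T+\tau]$. So for any increasing adapted weight $W\ge0$,
$$
E[W_T;T\le b]\le k!\lambda(\tau)\int_a^{b+\tau}E[W_r;\text{ all }k\text{ coincide at }r]\,dr. \tag{5}
$$
Let $\kappa(t)$ be the probability that $k$ walkers started together have no collision by time $t$. The usual renewal argument gives $\lambda\kappa(t)\sim\lambda(t)$. Likewise, if $T_0$ is the hitting time of the origin and $x$ is a neighbour of it, then $2d\Pr_x(T_0>t)\sim1/g(t)$.

We first count collisions among free walkers. Write $n=n(s)$ and $N=N(s)$, and fix $0<\delta'<\delta\le1$. Take at most $CN$ walkers whose mean density $\bar\eta_r(x)$ is at most $Kn$ for $r\ge\delta's$. An *edge* is a $k$-set which collides during $[\delta's,\delta s]$. An *overlap* is a pair of distinct intersecting edges. For bounded $\varphi$, with $x_e$ the site of the last collision of $e$ in the interval,
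$$
\begin{aligned}
E\sum_e\varphi(x_e)&=\lambda(s)\int_{\delta's}^{\delta s}\sum_x\varphi(x)\bar\eta_r(x)^k\,dr+o(N),\\
E\,\#\text{overlaps}&\le\big(CK^{k-1}\delta+o(1)\big)\,E\,\#\text{edges}.
\end{aligned} \tag{6}
$$
The first line holds because last collisions have intensity $\lambda\kappa(\delta s-r)\bar\eta_r^k$, apart from terms with a repeated walker, which total $O(1)$.

For the second line, condition on the walkers of the edge which collides first, up to that collision, and apply (5) to the other edge. If the two share $j$ walkers, summing over the other $k-j$ gives at most
$$
C\lambda(s)(Kn)^{k-j}\int_0^{2\delta s}(1+r)^{-d(j-1)/2}\,dr.
$$
This is $CK^{k-1}\delta$ for $j=1$, and $O(N^{1-j}+n\ln s)=o(1)$ for $2\le j<k$.

Given bounded non-negative edge weights, let $\nu$ be the largest weight of a family of disjoint edges. Let $\nu_2$ be the largest number of disjoint overlaps. Then $\nu$ differs from the total weight of all edges by at most $C\,\#\text{overlaps}$. Attach each clock to one member of its set. Changing one walker and its clocks then changes $\nu$ and $\nu_2$ by a bounded amount. By the bounded differences inequality [11], each deviates from its mean by $\varepsilon N$ with probability at most $e^{-cN}$.

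We next bound the density from above. *For every $A$ there is $K$ such that*
$$
E\exp\sum_i\langle f_i,\eta_{s_i}\rangle\le\exp\Big(K\sum_in(s_i)\sum_xf_i(x)\Big) \tag{7}
$$
*whenever $0\le f_i\le A$, $s_1$ is large and $s_{i+1}\ge2s_i$.*

Start with $\lceil\beta N(\tau)\rceil$ walkers in a cube of side $\sqrt\tau$, and define edges by the interval $[\tau/2,\tau]$. For small fixed $\beta$, (6) shows that the mean number of edges is at least $cN(\tau)$, and that the mean number of overlaps is less than a quarter of the mean number of edges. Hence $E\nu\ge cN(\tau)$ for unit weights, and this group avoids collisions with probability at most $e^{-cN(\tau)}$.

It follows that for every $B$ there is $B'$ with the following property: any $m\ge B'N(s)$ walkers in a cube of side $\sqrt s$ avoid collisions for a time $s/2$ with probability at most $e^{-Bm}$. Indeed, for large $R$, the probability that half of them travel further than $R\sqrt s$ is at most $\frac12e^{-Bm}$. Otherwise, cut the time into $J$ intervals of length $\tau$. If $B'$ is large, then at the start of each interval at least $m/4$ walkers can be arranged in disjoint groups of the above kind. Avoiding collisions then costs $e^{-cJm}$, with $c$ independent of $J$.

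Now let $2s\le s'\le4s$ and $0\le f\le2A$, and put $\bar f(x)=s^{-d/2}\sum_ye^{-|x-y|/\sqrt s}f(y)$. We claim that, for any $\varepsilon>0$ and large $s$,
$$
E\big[e^{\langle f,\eta_{s'}\rangle}\,\big|\,\eta_s\big]\le\exp\Big(\varepsilon\langle\bar f,\eta_s\rangle+Cn(s)\sum_xf(x)\Big). \tag{8}
$$
Ignoring reactions after time $3s/2$ replaces $f$ by $\ln(p_{s'-3s/2}*e^f)\le\min(2A,C\bar f)$, evaluated at time $3s/2$. Consider a cube of side $\sqrt s$ holding $m$ particles at time $s$. On it $\bar f$ is comparable to a number $f_*\le C$. If $\Sigma$ is the contribution of those particles which move further than $R\sqrt s$, then $Ee^{2\Sigma}\le e^{\varepsilon mf_*}$ for large $R$. The other survivors contribute at most $Ce^Rf_*m'$, where $m'$ is the size of the largest collision-free subset of the $m$ particles. For any $D$, a union bound with $B$ large gives
$$
Ee^{Dm'}\le e^{DB'N}+(1+e^{D-B})^m\le e^{\varepsilon m+CN}.
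$$
Taking $D$ large, Jensen's inequality gives $E\exp(2Ce^Rf_*m')\le e^{f_*(\varepsilon m+CN)}$. The Cauchy–Schwarz inequality and independence of the cubes give (8), after renaming $\varepsilon$.

Choose $\varepsilon$ so that $\varepsilon\bar f\le A$ and $\sum\varepsilon\bar f\le\frac1{10}\sum f$. Apply (8) repeatedly backwards in time, adding each $f_i$ when its time is reached. Since $n(s)\le5n(s')$, the resulting terms form geometric series. Stop at a time of order one, where $\eta$ is bounded by the free Poisson field. This proves (7).

We now derive the rate equation, with control of its exceptions. Consider events $\mathcal E(s,z)$, with $s$ a power of 4 and $z\in\mathbb Z^d$. Call the family *rare* if there is $c>0$ such that
$$
\Pr\bigcap_{(s,z)\in\mathcal V}\mathcal E(s,z)\le\exp\Big(-c\sum_{(s,z)\in\mathcal V}N(s)\Big)
$$
for every finite set $\mathcal V$ whose times are sufficiently large. A finite union of rare families is rare: one of them carries a fixed fraction of the sum, and the number $C^{|\mathcal V|}$ of assignments is absorbed since $N\to\infty$.

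For each $(s,z)$, let $\mu_r$ give mass $1/N(s)$ to the point $X/\sqrt s-z$ for every particle $X$ alive at time $rs$. We use these rescaled units for the moment. Let $\varphi\ge0$ be a cube indicator or an exponentially decaying Lipschitz function. Apply (7) to a small multiple of a sum of translates of $\varphi$. This shows that, outside a rare event,
$$
\langle\varphi,\mu_r\rangle\le K\int\varphi, \tag{9}
$$
with $K$ independent of $\varphi$ and of the fixed time $r\ge1/4$.

*For compactly supported Lipschitz $\varphi\ge0$, and fixed $r\ge1/2$ and $\delta\le1/4$, outside a rare event*
$$
\Big|\langle\varphi,\mu_{r+\delta}\rangle-\langle e^{\delta\Delta}\varphi,\mu_r\rangle+\alpha\int_{\delta^2}^{\delta}\!\int\varphi\,(e^{u\Delta}\mu_r)^k\,dx\,du\Big|\le C_\varphi\delta^{3/2}. \tag{10}
$$

To see this, let $I$ consist of the particles alive at time $r$ within distance 5 of the support of $\varphi$. Call a particle *fast* if it strays more than 1 from its position at time $r$ before time $r+\delta$. Let $F$ count the fast particles, alive at time $r$, which come within 4 of the support. Apply (9) to $e^{-|x|}$ and to finitely many cubes of side $\delta$. We may then assume that $|I|\le CN$, that the free density of $I$ is at most $Cn$ after a delay $\delta^2$, and that $F$ has conditional mean at most $C\delta^2N$.

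Form edges from $I$ and the interval $[r+\delta^2,r+\delta]$. Give $e$ the weight $\sum_{i\in e}\varphi(X_i)$, evaluated at time $r+\delta$. Let $D$ be the corresponding sum over all particles which die in $[r,r+\delta]$, and let $D_0$ count the members of $I$ which die in $[r,r+\delta^2]$. Then
$$
\nu-C(D_0+F+\nu_2)\le D\le\nu+C(D_0+F). \tag{11}
$$
The upper bound holds because the actual reactions within $I$ are disjoint.

For the lower bound, take an optimal disjoint family of edges of positive weight. At most $F$ of them have a fast member. Any other edge reacts unless a different reaction takes one of its members first. That reaction is early, or involves an outside particle counted by $F$, or forms an overlap with the edge. The last case occurs at most $C\nu_2$ times. This is because every overlap meets a maximal disjoint family of overlaps, while the chosen edges are disjoint and so are the reactions.

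By (6), $E\nu_2\le C\delta^2N$, and $E\nu$ equals $N$ times the integral term in (10), up to $C\delta^{3/2}N$. Here we use $k\lambda(s)sn^{k-1}=\alpha$. The main error comes from moving $\varphi$ from the last collision site to the final positions. There are $O(\delta N)$ edges on average, and after their first collision the walkers move freely for a time at most $\delta$.

To bound $D_0$, repeat the upper bound starting at $r-\delta^2$, with the interval $[r,r+\delta^2]$ and a function equal to 1 near $I$. This gives a disjoint-edge count and a fast count, both of mean $O(\delta^2N)$. No earlier deaths enter. Finally, $N\langle\varphi,\mu_{r+\delta}\rangle+D$ is a sum of independent terms with mean $N\langle e^{\delta\Delta}\varphi,\mu_r\rangle+o(N)$, and restricting this sum to $I$ changes it by at most $CF$.

Deviations of size $\delta^2N$ in all these quantities are rare. For those depending only on $I$, use bounded differences, conditional independence for distant $z$, and successive conditioning on the scales $s$. The sum of the fast counts over several $z$ has independent contributions from each walker, each at most $C\xi$, so Chernoff's bound applies. This proves (10), and also shows that $D\le C\delta N$ outside a rare event.

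Now fix an accuracy, finitely many dyadic times $r\ge1/2$, and finitely many test functions, which may include cube indicators and $e^{-|x|}$. *Outside a rare event, $\mu$ agrees on these tests, to this accuracy, with a solution of*
$$
\partial_r\rho=\Delta\rho-\alpha\rho^k,\qquad0\le\rho\le K. \tag{12}
$$
Indeed, list the inequalities (9) and (10) for dyadic $r$, for $\delta=2^{-m}$, and for a countable dense set of functions, including $e^{-|x|/2}$ in (9). If no finite part of the list implied the assertion, a diagonal subsequence of counterexamples would converge to densities $\rho_r\le K$ satisfying all of (10). Summing over time steps shows that $\partial_r\rho-\Delta\rho$ is bounded, so $\rho$ is continuous for $r>1/2$. We may then let $\delta\to0$ in the nonlinear term and obtain (12), a contradiction.

Let $U$ be a union of unit cubes, on each of which $\rho_1$ has mass at least $\gamma/2$. Then $\rho_2\ge e^{-K^{k-1}}e^{\Delta}\rho_1\ge c\gamma$ on $U$. The comparison principle gives, for $r\ge2$,
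$$
\big((c\gamma)^{1-k}+r-2\big)^{-\alpha}\,e^{(r-2)\Delta}1_U\ \le\ \rho_r\ \le\ (r-1)^{-\alpha}. \tag{13}
$$
The left side is a subsolution because $e^{(r-2)\Delta}1_U\le1$.

Since $\rho=0$ also solves (12), we must show that depleted regions are rare. Choose a small $\varepsilon$, then a large $R$, then a large power $M$ of 4. Put $s_j=M^js_0$, where $s_0$ is a large power of 4 to be chosen last. A *cell* of level $j$ is a grid cube of side $\sqrt{s_j}$ at time $s_j$. The *children* of a cell of level $j+1$ are the cells of level $j$ within distance $R\sqrt{s_{j+1}}$. Each cell has at most $C_R$ parents. Call a cell of level $j$ *bad* if it holds fewer than $\gamma N(s_j)$ particles.

*Given $\gamma'>0$, if $\gamma$ is small enough then, outside a rare event, a bad cell has at most $\varepsilon M^{d/2}$ children which are not bad, and satisfies*
$$
\langle e^{-|x|},\mu_{1/2}\rangle\le\gamma', \tag{14}
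$$
*where $\mu$ is centred on the cell and scaled by its children.*

For the first assertion, suppose there are more such children, and take $\gamma\le M^{-\alpha}$. Then (13) gives $\rho_M\ge c_R\varepsilon\gamma$ on the cell. This exceeds $4\gamma M^{-\alpha}$ for large $M$, so the cell is not bad. For the second, use $\rho_M\ge e^{-K^{k-1}M}e^{(M-1/2)\Delta}\rho_{1/2}$. Small mass in the cell forces small mass of $\rho_{1/2}$ on any fixed ball, and $\rho\le K$ controls the tail.

We shall use the following Peierls-type argument twice. Suppose some cells are *marked* and some *fail*. Suppose that a marked cell which does not fail has more than $\varepsilon M^{d/2}$ marked children, and that every marked cell of the lowest level fails. Give the levels weights $w_j\ge w_*$ with $w_{j+1}\le\varepsilon M^{d/2}w_j/2C_R$, and write $w(\mathcal V)$ for the total weight of a set of cells. If $w_*$ is large enough, depending on $M$ and $R$, then
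$$
\Pr(\text{all of }\mathcal V\text{ fail})\le e^{-w(\mathcal V)}\ \ \forall\,\mathcal V\quad\Longrightarrow\quad\Pr(\text{all of }\mathcal V\text{ are marked})\le e^{-w(\mathcal V)/4}\ \ \forall\,\mathcal V. \tag{15}
$$

To prove this, enlarge $\mathcal V$ to $\mathcal V^*$ by adding, from the top down, the marked children of every member which does not fail. Let $x_j$ be the weight of $\mathcal V^*$ at level $j$, and $y_j$ the weight of its failed part. Then $x_j\ge2(x_{j+1}-y_{j+1})$, and $x_j=y_j$ at the lowest level. Summing gives $\sum y_j\ge\frac12\sum x_j$. If each cell has $m$ children, then $\sum_{\mathcal V^*}2^{-m|\mathcal V^*|}\le1$, since each level of $\mathcal V^*$ is chosen among the children of the level above. A union bound over $\mathcal V^*$ and its failed part proves (15) when $e^{w_*/4}\ge2^{m+1}$.

To start the argument for bad cells, we need a level at which they are already improbable. We find one by showing that an extra particle would otherwise survive too easily.

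Run a test walker backwards from $(x,s_j)$, with its own clocks. Call its path *admissible* if it does not jump in $[0,s_0]$, and if, for each $1\le i\le j$, it stays within $R\sqrt{s_i}$ of its position at time $s_i$ throughout $[s_{i-1},s_i]$. Given the actual process, let $Y_j(x)$ be $n_0$ times the probability that the path is admissible and never collides with $k-1$ living particles. Call a cell of level $j$ *open* if $Y_j\ge y4^{-j}$ on all but a fraction $\varepsilon$ of its sites. The constant $y>0$ is chosen below.

Open cells become improbable at high levels. Admissible paths ending in well separated cells never meet. Inserting such collision-free paths leaves all other particles unchanged. The multivariate Mecke formula for Poisson processes [12], followed by (7), therefore gives
$$
E\prod_v\sum_{x\in v}Y_j(x)\le E\prod_v\eta_{s_j}(v)\le\prod_vCN(s_j)
$$
for well separated cells $v$ of level $j$. Every set $\mathcal V$ of level $j$ contains a well separated subset of proportion $c$. Hence, for large $j$,
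$$
\Pr(\text{all of }\mathcal V\text{ are open})\le\big(C4^jn(s_j)/y\big)^{c|\mathcal V|}. \tag{16}
$$
The bracket tends to zero when $M^\alpha>4$.

Now mark the cells which are bad and not open. We define three kinds of failure, each with joint probability at most $e^{-w|\mathcal V|}$ for a prescribed large $w$.

First, a cell of level 0 fails if it is not open. A site visited by at most $L$ free walkers before time $s_0$ has $Y_0\ge y$, where $y=n_0\exp(-2ds_0-k\lambda L^{k-1}s_0)$. So a failed cell contains more than $L$ pairs consisting of a site and a walker visiting it. By the Poisson exponential formula, the number of such pairs in $\mathcal V$ has exponential moment at most $\exp(C|\mathcal V|)$, with $C$ depending on $s_0$. The bound follows for large $L$.

Second, a cell of higher level fails if the rare event preceding (14) occurs. This obeys the bound once $s_0$ is large.

Third, take a cell $v$ of level $j+1$, and put $s=s_j$. Run a test walker backwards from a uniform site of $v$. Given the actual walks, let $Z_v$ be the probability that, during $[s,Ms]$, it stays within $R\sqrt{Ms}$ of that site and collides with $k-1$ walkers which were alive at time $s/2$. The cell fails if (14) holds and $Z_v>\varepsilon/4$.

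To bound this, condition on time $s/2$ and let $\mathcal V$ be a set of cells of level $j+1$ satisfying (14). Then $E\prod_vZ_v$ is the probability that independent test walkers, one for each cell, all collide in this way. Choose a $(k-1)$-set of partners for each test walker, and take a maximal disjoint subfamily of these sets. Some walker of the subfamily passes near each cell, so the total of $\xi$ over the subfamily is at least $c|\mathcal V|$. Disjoint sets are independent. Summing over subfamilies, as in the disjointness lemma of Erdős and Tetali [13], gives for any $A$
$$
E\prod_vZ_v\le\exp\Big(-cA|\mathcal V|+\sum_{v,e}E\big[e^{A\xi(e)};\ e\text{ collides with test walker }v\big]\Big).
$$
Here $\xi(e)$ is summed over the members of $e$. The law of the confined test walker is at most $C$ times that of a forward walk started uniformly near $v$. By (5), (3) and (14), the sum over $e$ is thus at most $C_A\lambda(s)s(\gamma'n)^{k-1}\le C_A\gamma'$ for each $v$.

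Take $A$ large and then $\gamma'$ small. Markov's inequality gives the required bound at one level. Levels of equal parity use disjoint time intervals, which gives the joint bound.

Suppose a marked cell of level $j+1$ does not fail and has at most $\varepsilon M^{d/2}$ marked children. Then all but $2\varepsilon M^{d/2}$ of its children are open. By the heat kernel bound, a backward walker from any of its sites either leaves the allowed region or lands where $Y_j<y4^{-j}$ with probability at most $C\varepsilon$. Here $C$ depends only on $d$, provided $R$ is large. Since $Z_v\le\varepsilon/4$, the collision probability exceeds $1/4$ on at most a fraction $\varepsilon$ of the sites. On the remaining sites,
$$
Y_{j+1}\ge(\tfrac34-C\varepsilon)\,y4^{-j}\ge y4^{-j-1}.
$$
So the cell is open, a contradiction.

We may therefore apply (15) with constant weights. Together with (16), it shows that at every sufficiently high level $j_1$, all cells of $\mathcal V$ are bad with probability at most $e^{-cw|\mathcal V|}$, with $c$ an absolute constant.

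Apply (15) again from level $j_1$, now marking all bad cells. Failure means being bad at level $j_1$, and means the rare event preceding (14) at higher levels. Use the weights $w_j=\frac12cwN(s_j)/N(s_{j_1})$. They are allowed when $M^\alpha\ge4C_R/\varepsilon$, and the hypothesis of (15) holds when $j_1$ is large. *Thus bad cells are rare.*

Given a time $rs$, go back to a level $s_j$ for which $rs/s_j$ is large but bounded. Outside a rare event, no cell of that level in a large bounded neighbourhood is bad. The two sides of (13) then have a ratio arbitrarily close to 1. Consequently, for dyadic $r>0$, compactly supported continuous $\varphi$ and any $\varepsilon>0$, the events
$$
\Big|\langle\varphi,\mu_r\rangle-r^{-\alpha}\int\varphi\Big|>\varepsilon\qquad\text{are rare.} \tag{17}
$$
From now on we need only $z=0$, and we return to lattice units.

We can now bound $P(t)$, beginning with the upper bound for $d=1$. Fix a small $\delta$. By (17), outside a rare event at least $\frac12\sqrt\delta N$ particles lie in $[0,\sqrt{\delta s}]$ at time $s$. Each of their free paths has probability at least $c$ of visiting the origin by time $(1+\delta)s$ and ending within $\sqrt s$ of it. Outside another rare event, at least $c\sqrt\delta N/4$ do so. By the bound on $D$ following (11), at most $C\delta N$ of these particles die. For small $\delta$, a living particle therefore reaches the origin. So the events that the origin is unvisited during $[s,2s]$ are rare, and for large $t$
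$$
P(t)\le\exp\Big(-c\sum_{4^j\le t/2}N(4^j)\Big)\le e^{-cS(t)}.
$$

For $d\ge2$ we must keep the constants. Fix a small $\delta=2^{-m}$. Divide each interval $[4^j,4^{j+1}]$ into windows $[a,a+\tau]$ of length $\tau=\delta4^j$, and let $a^-$ be the start of the preceding window. Bounded initial times affect only constants and are omitted from the sums below. Put $S_a=\tau n(a)/g(a)$. Then $S_a=o(N(a))$, and the sum over the windows up to time $t$ is $(1+O(\delta))S(t)$.

Call $a$ *regular* if
$$
\big|(p_u*\eta_a)(x)/n(a)-1\big|\le\delta e^{|x|/\sqrt a}\qquad\text{for all }x\text{ and all }\delta\tau\le u\le5\tau.
$$
Irregularity is rare. For $|x|\le C\sqrt a$ this follows from (17) and the local limit theorem. The tails and the remaining $x$ are controlled by (9) for $e^{-|x|/2}$. Expanding the product over scales, and using $\sum_je^{-cN(4^j)}<\infty$, gives
$$
E\exp\Big(A\sum_{a\text{ irregular}}S_a\Big)<\infty\qquad\text{for every }A. \tag{18}
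$$

Let $H_a$ count the particles alive at time $a$ whose free paths visit the origin during $[a+\delta\tau,a+\tau]$. For regular $a$, decomposing at the last visit shows that its conditional mean is $(1+O(\delta))S_a$. Independence then gives
$$
E[e^{-AH_a}\mid\eta_a]\le\exp\big(-(1-e^{-A})(1-C\delta)S_a\big). \tag{19}
$$

If the origin is not visited, all these particles must die first. Hence $H_a\le k\nu_a$. Here $\nu_a$ is the largest number of disjoint $k$-sets, alive at time $a^-$, which collide in the window and of which a member subsequently visits the origin within the window.

Suppose $a^-$ is regular. By time reversal, the intensity of first collisions after time $a$, at the point $(x,a+u)$, is at most
$$
C\lambda n(a)^ke^{C|x|/\sqrt a}\,E\Big[e^{C\sum_i|X_i(u)-x|/\sqrt a};\text{ no collision by time }u\Big],
$$
where the $k$ walkers start together at $x$. For $u\ge\sqrt a$, the Markov property at time $\sqrt a$ bounds the expectation by $C(\kappa(\sqrt a)+a^{-1/4})\le C\lambda(a)$. Smaller $u$ contribute negligibly. By (4),
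$$
\sum_xe^{C|x|/\sqrt a}\Pr{}_x(T_0\le\tau)\le C\tau/g(a).
$$
The mean number of the sets in question is therefore at most $C\lambda(a)n(a)^k\tau^2/g(a)\le C\delta S_a$. Summing over disjoint families gives
$$
E[e^{A\nu_a}\mid\eta_{a^-}]\le\exp(Ce^A\delta S_a). \tag{20}
$$

Let $\sum'$ run over the windows for which both $a$ and $a^-$ are regular. The indicator that the origin is unvisited is at most $e^{-A\sum'H_a}\,e^{Ak\sum'\nu_a}$. Put $b=(1-\varepsilon)(1-e^{-A})(1-C\delta)$, and bound this product by
$$
e^{-b\sum S_a}\cdot e^{\sum'(bS_a-AH_a)}\cdot e^{Ak\sum_{a^-\text{ regular}}\nu_a}\cdot e^{b(\sum-\sum')S_a}.
$$
Apply Hölder's inequality to the last three factors, with exponents $1/(1-\varepsilon)$, $2/\varepsilon$ and $2/\varepsilon$. They are controlled by (19), (20) and (18) respectively. For (20), we separate even and odd windows before conditioning. The result is
$$
\limsup_{t\to\infty}\frac{\ln P(t)}{S(t)}\le-b+C_{A,\varepsilon}\,\delta.
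$$
Letting $\delta\to0$, and then $A\to\infty$ and $\varepsilon\to0$, gives the upper bound on $P$ in (2).

For the lower bound, in any dimension, put $q_x(r)=\Pr_x(T_0>r)$ and $\ell=1+\delta s$. Define
$$
h(s,x)=\int_1^2q_x(u\ell)\,du,\qquad V_s(x)=-\frac{(\partial_s+\Delta)h}{h}\quad(x\ne0),
$$
with $V_s(0)=0$. Since $\partial_rq=\Delta q$ away from the origin,
$$
0\le V_s(x)\le(1+2\delta)\,\frac{q_x(\ell)-q_x(2\ell)}{\ell\,q_x(2\ell)}\le\frac{Ce^{-2|x|/\sqrt\ell}}{g(\ell)\,\ell^{d/2}}. \tag{21}
$$
For $|x|\ge\sqrt\ell$, the last inequality follows from (4) and $q_x(2\ell)\ge c$. For smaller $x$, first use the Markov property at time $\ell/2$, and then (4) and the standard bound $q_x(\ell/2)\le Cq_x(2\ell)$.

When $d\ge2$, we have $\sum_x[q_x(\ell)-q_x(2\ell)]\sim\ell/g(\ell)$, and $q_x(2\ell)\to1$ uniformly for $|x|\ge\varepsilon\sqrt\ell$. Hence
$$
\sum_xV_s(x)\le(1+2\delta+o(1))/g(s). \tag{22}
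$$

Let $\Lambda_t=\int_0^t\langle V_s,\eta_s\rangle\,ds$, and consider
$$
1_{\{\text{no visit by }t\}}\,e^{\Lambda_t}\prod_xh(t,x)^{\eta_t(x)}.
$$
Without reactions this would be a martingale. Reactions increase it because $h\le1$, so it is a submartingale. Its initial mean is $\exp(-n_0\sum_x(1-h(0,x)))>0$. Hölder's inequality gives, for $p>1$,
$$
P(t)^{1-1/p}\,\big(Ee^{p\Lambda_t}\big)^{1/p}\ge c. \tag{23}
$$

For $d=1$, take $\delta=1$ and $p=2$. Then $sV_s\le Ce^{-|x|/\sqrt s}$. Write $s=r4^j$, apply Jensen's inequality to the integral over $r\in[1,4]$, and use (7). This gives $Ee^{2\Lambda_t}\le e^{CS(t)}$, and so $P(t)\ge e^{-CS(t)}$.

For $d\ge2$, let $\Lambda^a$ be the contribution of one window, and put
$$
m_a=\int_a^{a+\tau}\langle V_s,\,p_{s-a^-}*\eta_{a^-}\rangle\,ds.
$$
By (21), each particle contributes $o(1)$ to $\Lambda^a$. Ignoring reactions after time $a^-$ therefore gives, for large $a$,
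$$
E[e^{3p\Lambda^a}\mid\eta_{a^-}]\le e^{3p(1+\delta)m_a}.
$$
Apply Hölder's inequality to the three sums formed by $\Lambda^a-(1+\delta)m_a$ over even windows, the same over odd windows, and $(1+\delta)m_a$ over all windows. This gives $Ee^{p\Lambda_t}\le C\big(Ee^{4p\sum m_a}\big)^{(1+\delta)/4}$, for $\delta\le1/3$.

If $a^-$ is regular, then $m_a\le(1+C\delta)S_a$ by (21) and (22). In general $m_a\le C_\delta S_aQ_a/N(a)$, where $Q_a=\langle e^{-|x|/\sqrt a},\eta_{a^-}\rangle$. Thus, for any $K'$,
$$
\sum m_a\le(1+C\delta)S(t)+C_\delta K'\sum_{a^-\text{ irregular}}S_a+C_\delta\sum_a\frac{S_a}{N(a)}\big(Q_a-K'N(a)\big)_+.
$$
The last two terms have exponential moments of every order, bounded in $t$. For the first this is (18). For the second, take $K'$ large, use $e^{x_+}\le1+e^x$, expand the product over scales and apply (7), recalling that $S_a/N(a)\to0$.

So $Ee^{p\Lambda_t}\le Ce^{p(1+C\delta)S(t)}$. Substituting in (23) and letting $p\to\infty$ and $\delta\to0$ completes the proof of (2).

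It remains to evaluate $S(t)$. For $k\ge3$ and $d\ge2$, the coupling $\lambda(\infty)$ is positive, and we put
$$
\mathcal A=\frac{k-1}{k-2}\left[\frac{1+k!\lambda G(\infty)}{k(k-1)\lambda}\right]^{1/(k-1)}.
$$
Also $g(t)\sim(\ln t)/4\pi$ for $d=2$, while $G(t)$ is of order $\ln t$ for $k=3$, $d=1$. The cases with $k\ge3$ are therefore
$$
-\ln P(t)\ \begin{cases}
\sim\ \mathcal A\,t^{(k-2)/(k-1)}/g(\infty),&d\ge3;\\[2pt]
\sim\ 4\pi\mathcal A\,t^{(k-2)/(k-1)}/\ln t,&d=2;\\[2pt]
\asymp\ t^{1/2-1/(k-1)},&d=1,\ k\ge4;\\[2pt]
\asymp\ (\ln t)^{3/2},&d=1,\ k=3.
\end{cases}
$$
Here $\asymp$ means that the ratio is bounded above and below by positive constants. The amplitudes for $d\ge2$ depend on the reaction rate but not on the initial density.

For $k=2$, (2) gives $P(t)=t^{-\theta+o(1)}$, with $\theta=\frac12$ for $d=2$ and $\theta=\frac12+1/(2\lambda g(\infty))$ for $d\ge3$. We claim no novelty for these values. They agree with the pair-reaction results of [1, 4, 5], of which [4] and [5] also treat finer corrections.

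We have not determined the amplitudes for $d=1$, and the following saddle-point calculation is not a proof. It follows the approach to rare events of [14, 15]. The action of [1] contains $\lambda(\phi^{*k}-1)\phi^k$ and is proportional to $N$ after rescaling. In one dimension, the absorbing site makes $\phi^*$ differ from 1 by order one over a whole diffusion length. The higher cumulants, treated as subleading in [1], should then contribute at leading order.

Replace $\lambda$ by $\lambda(s)$, and linearise $(\phi^*\phi)^k$ with an auxiliary field $\sigma\ge0$. This gives
$$
-\ln P(t)\simeq\sup_\sigma\Big\{J-\int_0^t\!\!\int\lambda(s)\big[\phi^k-k\sigma^{k-1}\phi+(k-1)\sigma^k\big]\,dx\,ds\Big\}.
$$
Here $\phi$ solves $\partial_s\phi=\partial_x^2\phi-k\lambda(s)\sigma^{k-1}\phi$, starts from $n_0$ and vanishes at the origin, and $J$ is its total flux into the origin. At $\sigma=\phi$ the expression equals the flux given by the rate equation. At that point the square bracket is stationary but $J$ is not, so the supremum is strictly larger. We therefore expect the mean flux, which gives the exact amplitude for $d\ge2$, to underestimate it for $d=1$.
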